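\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\done}{\hfill\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}

\newcounter{assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newcommand{\assumption}{\medskip\refstepcounter{assumption}%
  \noindent\textbf{\theassumption:} }
\newcounter{remark}
\newcommand{\remark}{\medskip\refstepcounter{remark}%
  \noindent{\em Remark \theremark:} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\large\bf Gaussian Maxima in Perturbation Models:\\
A Short Proof of the Volume-of-Tube Expansion}\\[2mm]
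Claude. Autonomous unpublished manuscript\\[4mm]
{\bf Abstract}
\end{center}
Pilla and Loader calibrate a score test for perturbation models by
expanding the tail of the maximum of a Gaussian field as a finite sum of
chi-squared tails, with coefficients taken from the {\em volume-of-tube
formula}. This article gives a short proof of that expansion. We (1) use
projection onto the parameter set to treat its interior, faces and corners
by a single integral; (2) show, by a two-point Gaussian estimate and the
Brouwer degree, that this integral is the indicator of an exceedance apart
from rare exceptions; and (3) find its mean by one regression. The proof
covers every compact convex parameter set, treats finite and infinite
series expansions alike, needs second derivatives only in mean square, and
gives an exponentially smaller remainder. It uses no Rice formula, Morse
theory, stratification or concentration inequality.

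\medskip
\noindent{\em Keywords:} Brouwer degree, Gaussian random field, Normal map,
Perturbation model, Score process, Volume-of-tube formula.

\section{Introduction and Motivation}
\label{sec-intro}

When a parameter is present only under the alternative, a natural test
maximizes a standardized score over that parameter. Its critical values
then depend on the upper tail of the maximum of a Gaussian field. For smooth
fields this tail has a remarkably accurate finite expansion, but the known
proofs rest on a good deal of geometry and of point process theory. Our
purpose is to prove the expansion with much less.

\subsection{Perturbation Models and Their Limiting Field}

\citet{PL} test $\eta=0$ in the model
$(1-\eta)f(x)+\eta\,\psi(x;\theta)$, where $f$ and $\psi(\cdot;\theta)$ are
densities and $\theta\in\Theta\subset\R^d$. In the Hilbert space
$H=L^2(f\,dx)$, put
\begin{equation}\label{eq:score}
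 r(\theta)=\frac{\psi(\cdot;\theta)}{f}-1,\qquad
 \xi(\theta)=\frac{r(\theta)}{\|r(\theta)\|}.
\end{equation}
The Gaussian limit of the normalized score process is the centered field $Z$
with covariance $\rho(\theta,s)=\ip{\xi(\theta)}{\xi(s)}$. The central
result of that paper, its Theorem~4, is that as $c\to\infty$,
\begin{equation}\label{eq:PL}
 \mP\Big(\sup_{\theta\in\Theta}Z(\theta)\ge c\Big)
 =\sum_{t=0}^d\frac{\zeta_t}{A_{d+1-t}}\,\mP(\chi^2_{d+1-t}\ge c^2)
 +o\big(c^{-1}e^{-c^2/2}\big).
\end{equation}
Here $A_j=2\pi^{j/2}/\Gamma(j/2)$, and the $\zeta_t$ are the constants in
the volume of a tube about the manifold $\xi(\Theta)$. This is the theorem
that we prove. The weak convergence of the score process is a separate
matter and plays no part below.

\subsection{Earlier Approaches to the Tail}

The {\em tube method} goes back to \citet{Hotelling} and \citet{Weyl}, with
boundary terms due to \citet{Naiman}. It applies directly when $\xi$ takes
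values in $\R^J$; \citet{TK} treat piecewise smooth domains in that case.
For infinite expansions, \citet{Sun} obtained two terms by truncation.
\citet{PL} also truncate. Their remainder involves a $\chi^2_J$ tail, which
is not small uniformly in $J$, so the passage to $J=\infty$ needs a further
argument.

The {\em Euler characteristic method} avoids truncation. \citet{TTA} proved
that its error is exponentially smaller than each term of the
approximation; see also \citet{AT}. Their proof combines Morse theory on
stratified sets, a point process representation of the maximizers, and a
blow-up of an auxiliary field along the diagonal.

The simplest general proof that we know is the {\em direct method} of
\citet{AW08}; see also \citet[Theorem 8.12]{AW09}. It decomposes the
parameter set into smooth faces and applies a weighted Rice formula on each.
It requires $C^2$ paths, an almost surely unique maximizer and almost surely
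nondegenerate critical points. The error is then controlled through the
supremum of a quotient field that is singular on the diagonal.

Several of our ingredients come from earlier work. The regression in
Lemma~\ref{lem:tangent} is the one behind the auxiliary field of
\citet[Lemma 2.3]{TTA}, and the same idea drives \citet{AW08}. The ratio
\eqref{eq:beta} is a relative of their critical variances and of the reach
of \citet{Federer}. The map \eqref{eq:F} is the normal map of
\citet{Robinson}, whose degree is a standard tool for variational
inequalities \citep{FP}. The integral \eqref{eq:N} is a signed form of the
counting integral of \citet{Kac}, and such integrals define the degree in
\citet{Heinz}. What appears to be new is their combination at a bandwidth
that is exponentially small in $c^2$ but is not sent to zero.

\subsection{Main Results}

\begin{enumerate}
\item Theorem~\ref{th:main} gives \eqref{eq:PL} in every dimension, with all
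 $d+1$ terms and with remainder $O(e^{-(1+\delta)c^2/2})$ for an explicit
 $\delta>0$. The boundary of $\Theta$ need not be piecewise smooth, and the
 paths of $Z$ need not be twice differentiable.
\item The proof never counts critical points. Its only tools beyond Gaussian
 regression are Rademacher's theorem, Morrey's embedding and the basic
 properties of the Brouwer degree.
\item All the constants are given by one integral, \eqref{eq:q}.
 Proposition~\ref{prop:const} shows that they are the constants of the tube
 formula.
\end{enumerate}

Section~\ref{sec-field} sets out the assumptions, and
Section~\ref{sec-tail} states the theorem. A discussion follows in
Section~\ref{sec-discuss}. The proof is in Section~\ref{sec-proof}, and the
constants are identified in Appendix~A.

\section{The Gaussian Field and Its Basic Properties}
\label{sec-field}

Let $\xi$ map $\Theta$ into the unit sphere of a separable Hilbert space
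$H$, and let $\xi_k$ be its coordinates in an orthonormal basis. With
independent standard normal variables $g_k$, set
\[
 Z(\theta)=\sum_k g_k\,\xi_k(\theta),\qquad
 \rho(\theta,s)=\ip{\xi(\theta)}{\xi(s)} .
\]
The series may be finite or infinite. Derivatives at boundary points are
taken relative to $\Theta$.

\assumption\label{as:convex}
$\Theta\subset\R^d$ is compact and convex. Passing to its affine hull if
necessary, we suppose that it has interior points.

\assumption\label{as:smooth}
Each $\xi_k$ is twice differentiable, and
$\sum_k(|\nabla\xi_k|^2+|\nabla^2\xi_k|^2)$ is bounded on $\Theta$.

\assumption\label{as:embed}
The map $\xi$ is one-to-one, and the matrix
$\Lambda(\theta)=(\ip{\partial_i\xi(\theta)}{\partial_j\xi(\theta)})_{i,j}$
is nonsingular for every $\theta$.

\remark
These conditions spell out the setting of \citet{PL}, whose proof treats
$\xi(\Theta)$ as a manifold parametrized by $\Theta$, uses a positive
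critical radius, and imports further regularity conditions from
\citet{Adler}. Their smoothness assumption is that $\psi(x;\cdot)$ is twice
differentiable with $\|\nabla r\|$ and $\|\nabla^2r\|$ finite, and they
require $\|r\|>0$. If the first two norms are bounded in $\theta$, then
\ref{as:smooth} follows. Indeed, Minkowski's inequality along segments shows
that $r$ has the Lipschitz derivative $\nabla r$ in $H$. The difference
quotients of $\nabla r$ are bounded and converge pointwise, hence weakly.
Division by $\|r\|$ preserves these properties.

Assumption \ref{as:embed} is implicit in their treatment and cannot simply
be omitted. Take $f$ uniform on $[0,2\pi)$,
$\psi(x;\theta)=\{1+\cos(x-\theta)\}/(2\pi)$ and $\Theta=[0,3\pi]$. Then
$Z(\theta)=g_1\cos\theta+g_2\sin\theta$ and the tail is $e^{-c^2/2}$, while
the constant $\zeta_0=\int\sqrt\Lambda=3\pi$ predicts
$\frac32e^{-c^2/2}$.

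\medskip
By \ref{as:smooth} and the mean value inequality, $\xi$ has a Lipschitz
derivative in $H$. Hence
\[
 \|\xi(s)-\xi(\theta)-D\xi(\theta)(s-\theta)\|\le C|s-\theta|^2 .
\]
Moreover, for some $a>0$,
\begin{equation}\label{eq:bilip}
 1-\rho(\theta,s)=\tfrac12\|\xi(s)-\xi(\theta)\|^2\ge a|s-\theta|^2 .
\end{equation}
Near the diagonal this holds because $\Lambda$ is uniformly positive
definite; elsewhere it holds by injectivity and compactness. Consequently
\begin{equation}\label{eq:beta}
 \beta:=\inf_{s\ne\theta}
 \frac{\{1-\rho(\theta,s)\}^2}
      {\|\xi(s)-\xi(\theta)-D\xi(\theta)(s-\theta)\|^2}>0 .
\end{equation}
Since $\|\xi\|=1$, we have $\ip{\xi}{\partial_i\xi}=0$. The vector in the
denominator therefore has inner product $\rho-1$ with $\xi(\theta)$, and
$\beta\le1$.

Lemma~\ref{lem:paths} shows that $Z$ has a $C^1$ version, which we always
use. At each $\theta$, the variables $Z(\theta)\sim N(0,1)$ and
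$\nabla Z(\theta)\sim N(0,\Lambda(\theta))$ are independent. We write $\phi$
and $p_\theta$ for their densities. We also put
$Z''(\theta)=\sum_k g_k\nabla^2\xi_k(\theta)$. This series converges almost
surely for each $\theta$, and we give it the value zero where it diverges.

\section{The Tail of the Maximum}
\label{sec-tail}

\subsection{The Normal Map}

For $v\in\R^d$, let $\theta_v$ be the point of $\Theta$ nearest to $v$. It
satisfies
\begin{equation}\label{eq:proj}
 \ip{v-\theta_v}{\theta_v-s}\ge0\qquad\text{for all }s\in\Theta .
\end{equation}
The map $v\mapsto\theta_v$ is $1$-Lipschitz. By Rademacher's theorem it has,
at almost every $v$, a derivative $P_v$ of norm at most one. Define
\begin{equation}\label{eq:F}
 F(v)=v-\theta_v-\nabla Z(\theta_v),\qquad
 \cJ(v)=\det\big[I-P_v-Z''(\theta_v)P_v\big].
\end{equation}
The equation $F(v)=0$ is the first-order condition for a maximum at
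$\theta_v$, wherever in $\Theta$ that point lies, and $\cJ$ is the Jacobian
of $F$. Let
\[
 h(v,z,w)=p_{\theta_v}(w)\,
 \mE\big[\cJ(v)\mid Z(\theta_v)=z,\ \nabla Z(\theta_v)=w\big],
\]
and let $\bar h$ be the same expression with $|\cJ|$ in place of $\cJ$.

Given $Z(\theta)=z$ and $\nabla Z(\theta)=w$, the matrix $Z''(\theta)$ is a
linear function of $(z,w)$ plus a centered Gaussian matrix whose law does
not depend on $(z,w)$. By \ref{as:smooth} and \ref{as:embed}, the
coefficients and the residual variances are bounded in $\theta$. Thus $h$ is
$p_{\theta_v}(w)$ times a polynomial in $(z,w)$ of degree at most $d$ with
bounded coefficients. For some $b>0$, uniformly in $v$,
\begin{equation}\label{eq:hbound}
 |h|+|\nabla_wh|+\bar h\le C(1+|z|)^d\,e^{-b|w|^2}.
\end{equation}
As $\Theta$ is bounded, we may integrate in $v$ to get a polynomial, whose
coefficients we name as follows:
\begin{equation}\label{eq:q}
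 q(z):=\int_{\R^d}h(v,z,v-\theta_v)\,dv
 =\sum_{t=0}^d\zeta_t\Big(\frac{z}{\sqrt{2\pi}}\Big)^{d-t}.
\end{equation}
The substitution of $z^2$ for the variable in the chi-squared density gives,
for $u\ge0$,
\begin{equation}\label{eq:Q}
 Q(u):=\int_u^\infty q(z)\phi(z)\,dz
 =\sum_{t=0}^d\frac{\zeta_t}{A_{d+1-t}}\,\mP(\chi^2_{d+1-t}\ge u^2).
\end{equation}

\subsection{The Expansion}

\begin{theorem}\label{th:main}
Suppose that \ref{as:convex} to \ref{as:embed} hold, and let
$\delta=\beta/(50d)$. As $c\to\infty$,
\[
 \mP\Big(\max_{\theta\in\Theta}Z(\theta)\ge c\Big)
 =\sum_{t=0}^d\frac{\zeta_t}{A_{d+1-t}}\,\mP(\chi^2_{d+1-t}\ge c^2)
 +O\big(e^{-(1+\delta)c^2/2}\big).
\]
\end{theorem}

Together with Proposition~\ref{prop:const} in Appendix~A, this gives
\eqref{eq:PL}.

\remark
The reason for the theorem is that, at a high point, the graph of $Z$ very
probably lies almost below its tangent plane. On the boundary of a high
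excursion set the gradient then points towards the maximizer, which forces
$F$ to have degree one over that set. The degree is an integral of $\cJ$,
and its mean is essentially $Q$.

\subsection{Singularities}

For $d=1$, a zero of $r$ cuts the curve $\xi(\Theta)$ into two pieces. More
generally, suppose that finitely many pieces each satisfy \ref{as:convex} to
\ref{as:embed} and have disjoint images in $H$. For $\theta$ and $s$ in
different pieces, the variance of $Z(\theta)+Z(s)$ is bounded away from $4$.
The net argument of Lemma~\ref{lem:tangent}, with $\gamma$ small enough,
shows that the chance of exceeding $c$ on two pieces is exponentially
smaller than $e^{-c^2/2}$. By Bonferroni's inequalities the expansion
persists, for some $\delta>0$, with the constants summed over the pieces.
Two arcs give $\zeta_1=2$, which is the rule $\ell_0=4$ of \citet{PL}.

\section{Discussion}
\label{sec-discuss}

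Three choices shorten the proof. The normal map removes the need to
decompose the boundary. The degree is determined by boundary values, so we
need not know whether critical points are unique, isolated or nondegenerate,
or what sign the Hessian has. Finally, all smoothing is done at a fixed
scale $\eps=e^{-\gamma c^2}$. This is small enough for the bias to be
negligible, and large enough that powers of $1/\eps$ are absorbed by the
gain $e^{-\beta c^2/2}$. A union bound and H\"older's inequality then
replace the conditional estimates at critical points and the analysis near
the diagonal.

The price is a crude value of $\delta$. \citet{TTA} and \citet{AW08} obtain
much better exponents, and they also allow nonconvex stratified parameter
sets. Neither refinement is part of the theorem considered here.

\section{Proofs}
\label{sec-proof}

Throughout, $c$ is large, and constants $C$ do not depend on $c$. Write
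$M=\max_\Theta Z$, let $\Delta$ be the diameter of $\Theta$, and put
\[
 \gamma=\frac{\beta}{44d},\qquad \eps=e^{-\gamma c^2},\qquad
 \tau=(1+\Delta)\eps,\qquad m=c^d\phi(c-1).
\]
Fix a continuous probability density $K$ supported in the unit ball of
$\R^d$, and let $K_\eps(y)=\eps^{-d}K(y/\eps)$. For $u\ge c-1$, define
\begin{equation}\label{eq:N}
 N(u)=\int_{\R^d}\one\{Z(\theta_v)>u\}\,K_\eps(F(v))\,\cJ(v)\,dv .
\end{equation}
Let $\bar N$ be the same integral with $u=c-1$ and with $|\cJ|$ in place of
$\cJ$, so that $|N(u)|\le\bar N$.

The first lemma is routine, and is immediate when the series for $Z$ is
finite.

\begin{lemma}\label{lem:paths}
The field $Z$ has a $C^1$ version for which
\[
 L=\sup|Z|+\sup|\nabla Z|
 +\sup_{s\ne\theta}\frac{|\nabla Z(s)-\nabla Z(\theta)|}{|s-\theta|^{1/2}}
\]
has moments of all orders. Almost surely, $F$ is continuous, belongs to
$W^{1,d}_{\rm loc}$, and has $\det DF=\cJ$ almost everywhere.
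\end{lemma}
{\em Proof.} Let $Z_n$ be the partial sums of $Z$. For $|\alpha|\le2$, the
$L^p(\mP)$ norm of $\sum_{k>n}g_k\partial^\alpha\xi_k(\theta)$ is a constant
times $\{\sum_{k>n}|\partial^\alpha\xi_k(\theta)|^2\}^{1/2}$. By
\ref{as:smooth}, this tends to zero boundedly on $\Theta$. So $Z_n$
converges in $L^p(\mP;W^{2,p})$ for every finite $p$. Morrey's theorem
embeds $W^{2,p}$ of a bounded convex domain continuously in $C^{1,1/2}$ of
its closure when $p\ge2d$ \citep[Chapter 4]{AF}. This proves the first
claim.

The map $F_n$ built from $Z_n$ is Lipschitz, with derivative
$I-P_v-\nabla^2Z_n(\theta_v)P_v$ almost everywhere. By the same bounded
convergence, these derivatives tend to $I-P_v-Z''(\theta_v)P_v$ in
$L^d(\mP\otimes dv)$ on every ball. Along a subsequence, almost surely,
$F_n\to F$ uniformly and the derivatives converge in $L^d_{\rm loc}$. \done

Let $B(\theta,s)=Z(s)-Z(\theta)-\ip{\nabla Z(\theta)}{s-\theta}$ be the
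height of the graph above its tangent plane, and let
\[
 G=\big\{B(\theta,s)\le\eps\text{ for all }\theta,s\in\Theta
 \text{ with }Z(\theta)\ge c-1\big\}.
\]

\begin{lemma}\label{lem:tangent}
$\mP(G^c)\le C\eps^{-10d}e^{-(1+\beta)(c-2)^2/2}$.
\end{lemma}
{\em Proof.} Fix $\theta\ne s$. The covariance of $B=B(\theta,s)$ with
$Z(\theta)$ is $\rho-1$, where $\rho=\rho(\theta,s)$. Hence
$B_0=B+(1-\rho)Z(\theta)$ is independent of $Z(\theta)$. By \eqref{eq:beta},
$\operatorname{Var}B_0\le\operatorname{Var}B\le(1-\rho)^2/\beta$. For
$u\ge0$ it follows that
\begin{equation}\label{eq:two}
 \mP\{Z(\theta)\ge u,\ B>0\}
 \le\mP\{Z(\theta)\ge u\}\,\mP\{B_0>(1-\rho)u\}
 \le e^{-(1+\beta)u^2/2}.
\end{equation}
This bound is trivial for $\theta=s$, when $B=0$.

Take an $\eps^5$-net in $\Theta$ with at most $C\eps^{-5d}$ points. If
$L\le1/\eps$, then moving $\theta$ and $s$ to their nearest net points
changes $Z(\theta)$ by at most $L\eps^5<1$, and changes $B$ by at most
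$CL\eps^{5/2}<\eps$. So on $G^c$, either $L>1/\eps$, or some pair of net
points has $Z(\theta)\ge c-2$ and $B>0$. Sum \eqref{eq:two} over the pairs.
The other alternative has probability at most
$\eps^{1/\gamma}\,\mE L^{1/\gamma}=Ce^{-c^2}$, which is within the stated
bound because $\beta\le1$. \done

We recall the facts that we need about the Brouwer degree
\citep{Heinz,FG}. Let $D\subset\R^d$ be bounded and open, and let $F$ be
continuous. The integer $\deg(F,D,y)=\deg(F-y,D,0)$ is defined for
$y\notin F(\partial D)$. It is unchanged by homotopies that avoid $y$ on
$\partial D$, and $\deg(v\mapsto v-v_0,D,0)=1$ for $v_0\in D$. If $F$ is
smooth and the support of $K_\eps$ misses $F(\partial D)$, then
\begin{equation}\label{eq:degree}
 \int_DK_\eps(F)\det DF\,dv=\int K_\eps(y)\deg(F,D,y)\,dy .
\end{equation}
The identity extends to continuous $F\in W^{1,d}_{\rm loc}(\R^d)$. The
mollifications of such a map converge uniformly on $\bar D$, so the degrees
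are eventually unchanged, and their Jacobians converge in $L^1(D)$.

\begin{lemma}\label{lem:degree}
Let $u\ge c-1$. If $M\le u$, then $N(u)=0$. If $G$ occurs and $M>u+\tau$,
then $N(u)=1$.
\end{lemma}
{\em Proof.} The first statement is clear. For the second, let $\theta^*$
maximize $Z$. For $|y|\le\eps$ and $0\le\lambda\le1$, consider the maps
\[
 v\longmapsto(1-\lambda)\{F(v)-y\}+\lambda(v-\theta^*).
\]
They differ from the identity by uniformly bounded amounts, so for some $R$
none has a zero with $|v|\ge R$. The set $D=\{v:|v|<R,\ Z(\theta_v)>u\}$ is
open and contains $\theta^*$, and the integrand of \eqref{eq:N} vanishes
outside it.

Let $v\in\partial D$ with $|v|<R$, and write $\theta=\theta_v$. Then
$Z(\theta)=u$, so $\theta\ne\theta^*$. By \eqref{eq:proj} and the inequality
$B(\theta,\theta^*)\le\eps$,
\begin{align*}
 \ip{F(v)-y}{\theta-\theta^*}
 &\ge\ip{\nabla Z(\theta)}{\theta^*-\theta}-\Delta\eps\ge M-u-\tau>0,\\
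 \ip{v-\theta^*}{\theta-\theta^*}&\ge|\theta-\theta^*|^2>0 .
\end{align*}
Thus the homotopy has no zero on $\partial D$, and $\deg(F,D,y)=1$ for all
$|y|\le\eps$. Now \eqref{eq:degree} gives $N(u)=1$. \done

\begin{lemma}\label{lem:mean}
For $u\ge c-1$ and $1\le p<\infty$,
\[
 |\mE N(u)-Q(u)|\le C\eps m,\qquad \mE\bar N\le Cm,\qquad
 \|\bar N\|_{L^p(\mP)}\le C_p\,\eps^{-d}.
\]
\end{lemma}
{\em Proof.} The factor $K_\eps(F(v))$ is at most $C\eps^{-d}$, and it
vanishes unless $|\nabla Z(\theta_v)|\ge|v-\theta_v|-1$. This event has
probability at most $Ce^{-b'|v|^2}$ for some $b'>0$, while each moment of
$\cJ(v)$ is bounded in $v$. The inequalities of Minkowski and
Cauchy--Schwarz give the third bound, and justify the use of Fubini's
theorem.

For each $v$, condition on $Z(\theta_v)=z$ and
$\nabla Z(\theta_v)=v-\theta_v-y$. This yields
\[
 \mE N(u)=\int_u^\infty\phi(z)\int K_\eps(y)
 \int_{\R^d}h(v,z,v-\theta_v-y)\,dv\,dy\,dz .
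\]
By \eqref{eq:hbound}, for $|y|\le\eps$ the innermost integral differs from
$q(z)$ by at most $C\eps(1+|z|)^d$. Since
$\int_{c-1}^\infty(1+z)^d\phi(z)\,dz\le Cm$, the first bound follows. The
same formula with $\bar h$ gives the second. \done

\noindent{\em Proof of Theorem~\ref{th:main}.} By Lemma~\ref{lem:degree},
for every $u\ge c-1$,
\[
 \big|N(u)-\one\{M>u+\tau\}\big|
 \le\bar N\,\one\{M-\tau\le u<M\}+(1+\bar N)\one_{G^c}.
\]
Let $\sigma=\sqrt\eps$, and let $U$ be either of the intervals
$[c,c+\sigma]$ and $[c-2\sigma,c-\sigma]$. Average over $u\in U$ and take
expectations. The first term on the right contributes at most
$(\tau/\sigma)\,\mE\bar N\le C\sigma m$. Also $|Q(u)-Q(c)|\le C\sigma m$ on
$U$. Lemma~\ref{lem:mean} therefore gives
\begin{equation}\label{eq:final}
 \Big|\frac1\sigma\int_U\mP(M>u+\tau)\,du-Q(c)\Big|
 \le C\sigma m+\mE\big[(1+\bar N)\one_{G^c}\big].
\end{equation}
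Here $\sigma m=\exp\{-(1+\gamma)c^2/2+O(c)\}$. For the last term, choose $p$
with $(1-1/p)(1+\beta)=1+3\beta/4$. H\"older's inequality and
Lemmas~\ref{lem:tangent} and~\ref{lem:mean} bound it by
\[
 C\eps^{-11d}e^{-(1+3\beta/4)(c-2)^2/2}
 =\exp\{-(1+\beta/4)c^2/2+O(c)\}.
\]
As $\delta<\gamma<\beta/4$, the right side of \eqref{eq:final} is
$O(e^{-(1+\delta)c^2/2})$. The average on the left is at most $\mP(M\ge c)$
for the first interval. It is at least $\mP(M\ge c)$ for the second, because
$\tau<\sigma$. Hence $\mP(M\ge c)=Q(c)+O(e^{-(1+\delta)c^2/2})$, and
\eqref{eq:Q} completes the proof. \done

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Identification of the Geometric Constants}

Suppose that $H=\R^J$, with $J\ge d+2$ after adding zero coordinates if
necessary, and let $V$ be uniform on the unit sphere. For a smooth manifold
$\xi(\Theta)$ with piecewise smooth boundary, the {\em tube constants}
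$\zeta^J_t$ are the coefficients in the formula of \citet{Hotelling},
\citet{Weyl} and \citet{Naiman}: for some $\omega_0\in(0,1)$ and all
$\omega\ge\omega_0$,
\begin{equation}\label{eq:tube}
 \mP\Big(\max_\theta\ip{V}{\xi(\theta)}\ge\omega\Big)
 =\sum_{t=0}^d\frac{\zeta^J_t}{A_{d+1-t}}\,\mP(W_t\ge\omega^2),
\end{equation}
where $W_t$ has the beta law with parameters $(d+1-t)/2$ and
$(J-d-1+t)/2$. We use this formula only as the definition of the constants.

For an infinite expansion, \citet{PL} use the limiting constants, that is,
the same volume, curvature and angle integrals computed from $\rho$. Those
integrals depend continuously on the inner products among $\xi$ and its
first two derivatives. They are therefore the limits of the constants of the
normalized truncations
\[
 \xi^J=(\xi_1,\dots,\xi_J)\big/(\xi_1^2+\dots+\xi_J^2)^{1/2},
\]
for which, as shown below, these inner products converge.

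\begin{proposition}\label{prop:const}
Under \ref{as:convex} to \ref{as:embed}, the numbers $\zeta_t$ in
\eqref{eq:q} have the following properties.
\begin{enumerate}
\item[(a)] If $H=\R^J$ and \eqref{eq:tube} holds, then $\zeta_t=\zeta_t^J$
 for every $t$.
\item[(b)] In general, $\xi^J$ satisfies the assumptions for large $J$, and
 $\zeta_t(\xi^J)\to\zeta_t(\xi)$.
\item[(c)] $\zeta_0=\int_\Theta\{\det\Lambda(\theta)\}^{1/2}d\theta$, the
 volume of $\xi(\Theta)$. If $d=1$, then $\zeta_1=1$.
\end{enumerate}
\end{proposition}
{\em Proof.} (a) Write $(g_1,\dots,g_J)=\sqrt Y\,V$, with $Y\sim\chi^2_J$
independent of $V$. Put $\omega=c/\sqrt Y$ in both sides of \eqref{eq:tube}
and take expectations. Both sides are bounded, and they agree unless
$Y>c^2/\omega_0^2$, an event of probability $o(c^{-1}e^{-c^2/2})$. For $W_t$
independent of $Y$ we have $YW_t\sim\chi^2_{d+1-t}$. So \eqref{eq:PL} holds
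with the coefficients $\zeta_t^J$, as well as with the $\zeta_t$. Since
$\mP(\chi^2_j\ge c^2)$ has exact order $c^{j-2}e^{-c^2/2}$, the coefficients
in \eqref{eq:PL} are unique.

(b) The ranges of $\xi$ and $D\xi$ are compact, so $\xi^J\to\xi$ and
$D\xi^J\to D\xi$ uniformly. On the convex set $\Theta$ this preserves
\eqref{eq:bilip}, with a smaller $a$, and hence \ref{as:embed}. The second
derivatives are uniformly bounded and converge in $H$ at each point. Thus
$h$ converges pointwise, and \eqref{eq:hbound} holds uniformly for large
$J$. By dominated convergence, $q(z)$ converges for every $z$, and so do its
coefficients.

(c) Differentiating $\ip{\xi}{\partial_i\xi}=0$ shows that the regression
coefficient of $Z''(\theta)$ on $Z(\theta)$ is $-\Lambda(\theta)$. The
coefficient of $z^d$ in $h$ is therefore
$p_{\theta_v}(w)\det\{\Lambda(\theta_v)P_v\}$. In the interior of $\Theta$
we have $P_v=I$ and $v=\theta_v$. Outside $\Theta$, the projection is
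constant in the direction $v-\theta_v$, so $\det P_v=0$. Integration gives
$\zeta_0$. When $d=1$, the interior contributes no constant term to $q$,
while each of the two outer half-lines has $\cJ=1$ and contributes $1/2$.
\done

\end{document}
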